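\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\cH{{\cal H}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\e{\varepsilon}
\def\ex{{\rm ex}}

\title{\bf The exact Tur\'an number of long tight cycles in quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $n$, we determine the maximum number of edges in an $n$ vertex quadruple system with no tight cycle of length $L$, for every sufficiently large odd $L$ and every $L\ge 38$ congruent to $2$ modulo $4$. The answer depends on the residue of $L$. Sankar, and Chen, Hou, Liu, Zhang and Zhao, had found it asymptotically. The proof combines their stability theorems with the hypergraph removal lemma and a comparison of wrong and missing edges.
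\end{abstract}

\section{Introduction}

The {\em tight cycle} $C_L$ is the 4-uniform hypergraph (4-graph) on $L$ cyclically ordered vertices whose edges are the sets of four consecutive vertices. We study $\ex(n,C_L)$, the largest size of an $n$ vertex 4-graph that does not contain $C_L$.

For tight cycles even asymptotic results are recent. Kam\v cev, Letzter and Pokrovskiy \cite{KLP} found the Tur\'an density of long tight cycles in triple systems, and Bodn\'ar, Le\'on, Liu and Pikhurko \cite{BLLP} extended this to all lengths at least seven. In the 4-uniform case, $C_L$ is 4-partite when $4\mid L$, and then $\ex(n,C_L)=o(n^4)$. Sankar \cite{S} proved that $\ex(n,C_L)=(1/2+o(1))\binom n4$ for all other sufficiently large $L$. Chen, Hou, Liu, Zhang and Zhao \cite{CHLZZ} proved the same for every $L\ge10$ with $L\equiv2\pmod4$. For these lengths they also found the exact Tur\'an number of the cycle with one edge deleted. For the whole cycle they observed that the natural construction is not extremal, since $\Omega(n)$ edges can be added to it. As far as we know, the exact value of $\ex(n,C_L)$ for large $n$ was not known for any $L\ge5$. We determine it for all long cycles whose length is not divisible by four.

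Our method comes from Mubayi's work \cite{M} on counting books and expanded triangles. He used the removal lemma to obtain structure in a hypergraph that has few copies of a configuration, rather than none. He then showed that each vertex lies in few missing edges, and played the missing edges off against those that violate the structure. We follow this plan, applying the removal lemma to vertex links. We need its partite form, which gives the following statement.

\begin{theorem}[Removal Lemma \cite{G,NRS,RS,T}]\label{removal}
Let $J$ be a fixed 3-graph with $j$ vertices, each colored with one of two colors. If a 3-graph on $n$ colored vertices has $o(n^j)$ color-preserving copies of $J$, then all these copies can be destroyed by deleting $o(n^3)$ edges.
\end{theorem}

Notation: A hypergraph $F$ is identified with its set of edges, and $d_F(S)$ is the number of edges containing $S$. The {\em link} of $S$ consists of the sets $e-S$ with $S\subset e\in F$. A {\em window} of a sequence is a set of four consecutive terms. A {\em tight path} is a sequence of at least four distinct vertices all of whose windows are edges. Given disjoint sets $X,Y$, we write $a=|X|$, $b=|Y|$, and call the part containing a vertex its {\em color}. A {\em cross pair} has one vertex in each part. A 4-subset of $X\cup Y$ is {\em odd} or {\em even} according to the parity of its intersection with $X$.

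\subsection{Constructions}

Let $B^4(X,Y)$ consist of all odd 4-sets. If $a+b=n$, then its size is
\begin{equation}\label{beta}
\beta(a,b)=a\binom b3+b\binom a3=\frac{(n^2-3n+4)^2-((a-b)^2-3n+4)^2}{48}.
\end{equation}
The maximum of this over $a+b=n$ is $b^4(n)=(n^2-3n+4)^2/48-O(n)$. Along a tight path in $B^4(X,Y)$ the colors have period four. Around a copy of $C_L$ with $4\nmid L$ they would therefore have period two, making every window even. So $B^4(X,Y)$ is $C_L$-free.

A {\em packing} is a 3-graph in which each pair lies in at most one edge. By \cite{Sch}, the largest packing on $m$ points has size
$$\tau(m)=\left\lfloor\frac m3\left\lfloor\frac{m-1}2\right\rfloor\right\rfloor-\begin{cases}1&\text{if } m\equiv5\pmod 6,\\0&\text{otherwise.}\end{cases}$$
We now define a family $\cE_L(n)$ of $n$ vertex 4-graphs, all of the same size $f_L(n)$.

\medskip\noindent{\bf $L\equiv1\pmod4$.}
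Let $a+b=n-1$. Add to $B^4(X,Y)$ a new vertex $z$, whose link consists of all triples meeting both parts. The number of edges is
\begin{equation}\label{one}
\frac{((n-1)^2-2)^2-((a-b)^2-2)^2}{48}.
\end{equation}
This is largest exactly when $|a-b|\le2$, and these choices form $\cE_L(n)$.

\medskip\noindent{\bf $L\equiv2\pmod4$.}
Let $a+b=n$. Add to $B^4(X,Y)$, inside each part, a family of 4-sets through one vertex whose link is a largest packing on the rest of that part. Also fix a cross pair $p$, and add the sets $p\cup q$, where $q$ runs over a largest matching of cross pairs disjoint from $p$. The number of added edges is
$$r_2(a,b)=\tau(a-1)+\tau(b-1)+\min\{a,b\}-1 .$$

\medskip\noindent{\bf $L\equiv3\pmod4$.}
Call a 4-graph {\em thin} if it contains none of the following:
\begin{itemize}
\item[(F1)] three pairwise disjoint edges;
\item[(F2)] two edges sharing three vertices, and a third edge disjoint from both;
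\item[(F3)] a tight path with three edges.
\end{itemize}
Lemma \ref{thin} shows that for large $a$ the largest thin 4-graph on $a$ vertices has size
$$g(a)=2\tau(a-2)+\begin{cases}a-2&\text{if } a\equiv2\pmod3,\\a-3&\text{otherwise.}\end{cases}$$
Let $a+b=n$, and add to $B^4(X,Y)$ a largest thin 4-graph inside each part. The number of added edges is $r_3(a,b)=g(a)+g(b)$.

\medskip
When $L\equiv j\pmod 4$ with $j\in\{2,3\}$, we put
$$f_L(n)=\max\{\beta(a,b)+r_j(a,b):\ a+b=n,\ a,b\ge n/3\},$$
and $\cE_L(n)$ consists of the above constructions that attain the maximum. Note that
\begin{equation}\label{rj}
r_j(a,b)=(j-1)\frac{n^2+(a-b)^2}{12}+O(n).
\end{equation}

\subsection{The result}

\begin{theorem}\label{main}
There is an absolute constant $L_0$ with the following property. Suppose that $L\ge L_0$ is odd, or that $L\ge38$ and $L\equiv2\pmod4$. Then for all sufficiently large $n$,
$$\ex(n,C_L)=f_L(n),$$
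and the extremal 4-graphs are precisely the members of $\cE_L(n)$. In particular,
$$\ex(n,C_L)=\begin{cases}
\left\lfloor((n-1)^2-2)^2/48\right\rfloor=b^4(n)+n^3/24+O(n^2)&\text{if }L\equiv1\pmod4,\\
b^4(n)+n^2/12+O(n)&\text{if }L\equiv2\pmod4,\\
b^4(n)+n^2/6+O(n)&\text{if }L\equiv3\pmod4.
\end{cases}$$
\end{theorem}

The constant $L_0$ comes from Sankar's stability theorem, and we do not compute it. The rest of the argument works for all $L\ge36$. We do not treat shorter cycles.

In the problems of \cite{M}, a single even edge added to the extremal 4-graph creates the forbidden configuration. Here some even edges are harmless, and whether several of them create a cycle depends on how they shift the periodic sequence of colors. This periodicity is also used in \cite{S,CHLZZ}. The main new steps are a rule for combining shifts (Lemma \ref{close}) and the treatment of a pair whose odd edges have been traded for even ones (Lemma \ref{finish}). Such a trade can lose as few as $O(n)$ edges.

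\section{Closing paths into cycles}

We will show in Sections \ref{s1}--\ref{s3} that the members of $\cE_L(n)$ are $C_L$-free. The remainder of Theorem \ref{main} is a consequence of the next two results.

\begin{theorem}\label{deg}
There is an absolute constant $\delta>0$ such that the following holds whenever $L\ge36$, $4\nmid L$, and $n$ is large in terms of $L$. Let $\cH$ be an $n$ vertex $C_L$-free 4-graph with at least $f_L(n)$ edges and minimum degree at least $(1/2-\delta)\binom n3$. If at most $\delta n^4$ edges are even for some partition of the vertices, then $\cH\in\cE_L(n)$.
\end{theorem}

\begin{theorem}[$C_L$ stability \cite{S,CHLZZ}]\label{stab}
For every $\e>0$ there is $L_0$ such that the following holds whenever $L\ge L_0$, $4\nmid L$, and $n$ is large in terms of $L$ and $\e$. Every $n$ vertex $C_L$-free 4-graph with at least $\frac12\binom n4$ edges has a vertex partition for which at most $\e n^4$ edges are even. For $L\equiv2\pmod4$ one can take $L_0=10$.
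\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}.}
Take $\delta$ from Theorem \ref{deg}, and take $L_0\ge36$ from Theorem \ref{stab} with $\e=\delta$. Let $\cH$ be $C_L$-free with $|\cH|\ge f_L(n)$. While the current 4-graph has $m$ vertices and one of them has degree below $(1/2-\delta)\binom m3$, delete that vertex.

We have $f_L(m)-f_L(m-1)=(1/2+o(1))\binom m3$. So for a suitable constant $m_0$, each deletion with $m>m_0$ raises the excess of the number of edges over $f_L(m)$ by at least one. If $n>m_0+\binom{m_0}4$, the process must stop at some $m>m_0$. The remaining 4-graph has at least $f_L(m)\ge\frac12\binom m4$ edges, so Theorems \ref{stab} and \ref{deg} put it in $\cE_L(m)$. Its excess is zero, and hence nothing was deleted. \qed

\bigskip
The rest of the paper proves Theorem \ref{deg}. If it fails, there is a sequence of counterexamples $\cH$ with $\delta\to0$, $L=o(n)$, and $L$ in a fixed residue class modulo four. Asymptotic notation refers to this sequence, and we pass to subsequences when convenient. Estimates stated for all vertices are uniform. A quantity written $o(|M|)$ is zero when $M$ is empty.

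Choose a partition $X\cup Y$ maximizing the number of odd edges. Let $B$ be the set of even edges of $\cH$, and let $M=B^4(X,Y)-\cH$. Since $|B|=o(n^4)$ and $|\cH|\ge b^4(n)$, equation (\ref{beta}) gives
$$a,b=n/2+o(n),\qquad |M|=o(n^4).$$
We call this the {\em basic setting}. Two variants will be needed later.
\begin{itemize}
\item[(A)] One vertex $z$ is removed from its part, and $B,M$ are defined for $\cH-z$.
\item[(B)] A cross pair $p^*$ is fixed, and all 4-sets containing it are left out of both $B$ and $M$.
\end{itemize}

We begin with a standard cleaning step. Put $\eta=10^{-3}$. Let $K$ be a $j$-graph, $j\in\{3,4\}$, in which every covered $(j-1)$-set lies in at least $(1/2-o(1))n$ edges, and let $M\subset K$. Start from $K-M$. As long as some $(j-1)$-set lies in at least one but fewer than $\eta n$ edges, delete those edges. The result is the {\em core} $K'$. A $(j-1)$-set covered by $K$ is {\em live} if it is covered by $K'$, and {\em dead} otherwise. Let $\cD$ be the family of dead sets.

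\begin{lemma}\label{core}
We have $|\cD|\le9|M|/n$ and $|K-K'|\le1.01|M|$. If $j=4$, $|M|=o(n^4)$ and $d_M(v)=o(n^3)$, then $d_\cD(v)=o(n^2)$.
\end{lemma}

\begin{proof}
Each deletion step kills a new set, so $|K-K'|\le|M|+\eta n|\cD|$. Also $(1/2-o(1))n|\cD|\le4|K-K'|$. These inequalities give the first two bounds. A step that kills a triple not containing $v$ deletes at most one edge through $v$. The same count at $v$ therefore gives
$$(1/2-o(1))\,n\,d_\cD(v)\le3\big(d_M(v)+\eta n\,d_\cD(v)+|\cD|\big),$$
and the last bound follows.
\end{proof}

Unless stated otherwise, $K=B^4(X,Y)$ and $M$ is given by the current setting. Thus $|\cD|=o(n^3)$. A tight path of $\cH$ is {\em anchored} if its first three vertices form a live triple and so do its last three. In setting (A) the path may contain $z$ outside these end triples. In setting (B) we also require that neither end triple contains $p^*$.

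The {\em color} of a triple is the color of the majority of its vertices. Number the positions of a path $1,\dots,\ell$. If an end triple meets both parts, its {\em mark} is the position of its minority vertex. Otherwise its mark is $0$ for the first triple and $\ell+1$ for the last. The path has {\em type} $(c,c',s)$ if its first and last triples have colors $c$ and $c'$, and the last mark minus the first is congruent to $s$ modulo four. Reversing the path gives type $(c',c,s)$. Here are the types of some color sequences.
\begin{equation}\label{table}
\begin{array}{c|ccc}
&s=1&s=2&s=3\\\hline
(X,X,s)&XXXX&XXXXX&XXXXXX\\
(X,X,s)&XXYYXX&XYXYX&YXXY\\
(X,Y,s)&XYXY&XXYYX&XXYY
\end{array}
\end{equation}
We will also use statements with $X$ and $Y$ interchanged.

\begin{lemma}\label{close}
Let $t\le3$. In none of the three settings are there vertex-disjoint anchored paths $P_1,\dots,P_t$ of types $(c_1,c_2,s_1),\dots,(c_t,c_1,s_t)$ such that $\sum s_i\equiv L\pmod4$ and $\sum|V(P_i)|+9t-3\le L$.
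\end{lemma}

\begin{proof}
An end triple extends in exactly one way to an infinite color sequence all of whose windows are odd. Every term of this sequence has the color of the triple, except those whose position is congruent to the mark.

Arrange the paths cyclically. After $P_i$, leave a gap of $6,7,8$ or $9$ positions, chosen so that the last mark of $P_i$ is congruent to the first mark of the next path. The two infinite sequences then agree, and we color the gap accordingly. The total length is congruent to $\sum s_i$ and is at most $L+3$. It therefore equals $L-4m$ for some $m\ge0$. Extend $P_1$ greedily by $4m$ new vertices, using edges of the core. It keeps its type, and its last triple remains live.

Let $N\le27$ be the number of positions in the gaps. Choose the three vertices following each path one at a time, so that each completes an edge of the core. Do the same for the three vertices preceding each path. These vertices automatically have the prescribed colors. Fill the other positions with arbitrary vertices of the right colors. There are at least $(\eta n)^N$ choices in all. Only $O(Ln^{N-1})$ of them repeat a vertex, and only $O(|M|n^{N-4})$ have a window inside a gap that belongs to $M$. Both numbers are $o(n^N)$, so we obtain a copy of $C_L$, a contradiction.

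In setting (B), choose all new vertices outside $p^*$. No new window then contains $p^*$, so each is an edge of $\cH$.
\end{proof}

In all our applications $\sum|V(P_i)|+9t-3\le36$, so we will check only the types. Any two triples of an edge are the end triples of a suitable ordering of it. By (\ref{table}), a single even edge therefore gives the following anchored paths.
\begin{itemize}
\item[(E1)] An edge inside part $c$ with two live triples gives type $(c,c,1)$.
\item[(E2)] An edge meeting both parts with two live triples of color $c$ gives type $(c,c,3)$.
\item[(E3)] An edge meeting both parts with a live triple of each color gives types $(X,Y,1)$ and $(X,Y,3)$.
\end{itemize}

\section{Links and even edges}

Consider the following colored 3-graphs, where $x,x',x''\in X$ and $y,y'\in Y$:
$$J_1=\{xx'y,\,xx'x''\},\qquad J_2=\{xx'y,\,xx'y',\,xyy'\},\qquad J_3=\{xx'y,\,xyy'\}.$$
Suppose that the link of $v$ has $\Omega(n^4)$ copies of $J_i$. Four applications of the Cauchy--Schwarz inequality give $\Omega(n^8)$ copies of the 3-graph obtained by doubling each vertex of $J_i$. Only $o(n^8)$ of these contain a dead triple or meet a given bounded set. Hence there are anchored paths of the following forms avoiding any bounded set of vertices other than $v$. The second occurrence of a letter denotes its twin.
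\begin{equation}\label{walks}
\begin{array}{c|ll}
J_1&x\,x'y\;v\;x\,x'x''&(X,X,1)\\
&x\,y\,x'\;v\;x\,x''x'&(X,X,2)\\
&y\,x\,x'\;v\;x''x\,x'&(X,X,3)\\\hline
J_2&x'x\,y\;v\;y'x\,x'&(X,X,2)\\
&x'y\,x\;v\;y'x'x&(X,X,3)\\\hline
J_3&x\,x'y\;v\;x\,y'y&(X,Y,2)\\
&x'x\,y\;v\;y'x\,y&(X,Y,3)
\end{array}
\end{equation}

\begin{lemma}\label{links}
In the basic setting, one of the following holds.
\begin{itemize}
\item[(i)] Every vertex $v$ satisfies $d_M(v)+d_B(v)=o(n^3)$.
\item[(ii)] $L\equiv1\pmod4$, the link of some vertex $z$ has $\Omega(n^4)$ copies of $J_3$, and every $v\ne z$ satisfies $d_M(v)+d_B(v)=o(n^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{walks}) and Lemma \ref{close}, every link has $o(n^4)$ copies of $J_1$. The same is true of $J_2$ when $L\equiv2,3\pmod4$. When $L\equiv1\pmod4$, there cannot be two vertices with $\Omega(n^4)$ copies of $J_3$ in their links, as we would get types $(X,Y,2)$ and $(Y,X,3)$. These statements also hold with the colors interchanged. Since $J_3\subset J_2$, it suffices to consider a vertex $v$ whose link has $o(n^4)$ copies of $J_1$ and $J_2$ in both colorings.

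By Theorem \ref{removal}, we can destroy all these copies by deleting $o(n^3)$ triples from the link. Let $\alpha_i$ be the density of what remains among the triples with exactly $i$ vertices in $X$. The minimum degree condition gives
$$\alpha_0+3\alpha_1+3\alpha_2+\alpha_3\ge4-o(1).$$
A 4-set with two vertices in each part now spans at most two triples, so $\alpha_1+\alpha_2\le1$. A pair covered by a triple inside $X$ lies in no triple meeting $Y$. By the Kruskal--Katona theorem, $\alpha_2\le1-\alpha_3^{2/3}+o(1)$, and similarly $\alpha_1\le1-\alpha_0^{2/3}+o(1)$. Thus
$$\alpha_0+3\alpha_1+3\alpha_2+\alpha_3\le4-(\alpha_0^{2/3}-\alpha_0)-(\alpha_3^{2/3}-\alpha_3)+o(1).$$
All these inequalities must be asymptotically tight. This forces $(\alpha_0,\dots,\alpha_3)$ to be within $o(1)$ of $(1,0,1,0)$ or $(0,1,0,1)$. Moving $v$ to the other part changes the parity of every edge through it, so at least half of these edges are odd. The link of $v$ therefore differs from its link in $B^4(X,Y)$ in $o(n^3)$ triples.
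\end{proof}

Call a cross pair {\em special} if it lies in at least $n^2/5$ even edges of $\cH$.

\begin{lemma}\label{special}
Suppose that Lemma \ref{links}(i) holds. Then no two special pairs are disjoint. If $L\equiv2,3\pmod4$, there is at most one special pair.
\end{lemma}

\begin{proof}
Work in the basic setting. For a special pair $p=xy$ with $x\in X$, let $\Lambda_p$ be the graph of cross pairs $uw$ such that $xyuw\in\cH$ and both $xuw$ and $yuw$ are live. By Lemma \ref{core}, it has at least $(1/5-o(1))n^2$ edges. Take a path $uwu'$ in $\Lambda_p$ with $u,u'\in X$, avoiding any prescribed bounded set. Then
$$x\,w\,u\,y,\qquad u\,x\,w\,y\,u',\qquad x\,u\,w\,y$$
are anchored paths of types $(X,Y,1)$, $(X,Y,2)$ and $(X,Y,3)$. Every nonzero residue is a sum of two nonzero residues, so two disjoint special pairs contradict Lemma \ref{close}.

Now let $p=xy$ and $p'=xy'$ be special, where by symmetry $x\in X$. There are at most $n^2/4$ cross pairs, so $\Lambda_p\cap\Lambda_{p'}$ has $\Omega(n^2)$ edges. It thus contains $\Omega(n^4)$ paths $wuw'u'$ with $u,u'\in X$. Since $d_M(x)=o(n^3)$, we may choose one for which $xuu'w$ and $xuu'w'$ are edges of $\cH$. Then
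$$y\,w\,u\,x\,u'w'y'\qquad\text{and}\qquad w\,y\,u\,x\,w'u'y'$$
are anchored paths of types $(Y,Y,2)$ and $(Y,Y,3)$. Hence $L\equiv1\pmod4$.
\end{proof}

Let $B_i$ be the set of edges of $B$ with exactly $i$ dead triples. The {\em hinge} of an edge in $B_2$ is the pair common to its two dead triples.

\begin{lemma}\label{count}
In any of the three settings, suppose that $d_M(v)=o(n^3)$ for all $v\in X\cup Y$. Then at most $0.95|M|$ edges belong to $B_3\cup B_4$ or belong to $B_2$ and have a hinge that is not special.
\end{lemma}

\begin{proof}
An edge of $B_3\cup B_4$ gives a triangle in the link in $\cD$ of one of its vertices. A graph with $m$ edges has at most $m^{3/2}$ triangles. So Lemma \ref{core} gives
$$|B_3|+|B_4|\le\sum_v d_\cD(v)^{3/2}=o(n)|\cD|=o(|M|).$$
For a pair $p=p_1p_2$, let $\Gamma_p$ be the graph of pairs $uw$ such that $p_1p_2uw\in B_2$ has hinge $p$. It has at most $d_\cD(p)$ non-isolated vertices. For every $uw\in\Gamma_p$, the triples $p_1uw$ and $p_2uw$ are live.

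\medskip\noindent{\bf Case 1.} $p$ lies inside a part.

Suppose that $\Gamma_p$ contains a path $u_1u_2u_3u_4$. Its vertices have one color, say $c$. By the first two rows of (\ref{table}), the anchored paths
$$p_1u_1u_2p_2,\qquad u_1p_1u_2p_2u_3,\qquad u_1u_2p_1p_2u_3u_4$$
have types $(c,c,1),(c,c,2),(c,c,3)$ in some order. This contradicts Lemma \ref{close}. So the components of $\Gamma_p$ are stars and triangles, and $|\Gamma_p|\le d_\cD(p)$. These hinges account for at most $3|\cD|=o(|M|)$ edges.

\medskip\noindent{\bf Case 2.} $p$ is a cross pair with $d_\cD(p)\le\eta n$.

The graph $\Gamma_p$ is bipartite, so $|\Gamma_p|\le d_\cD(p)^2/4\le\eta n\,d_\cD(p)/4$. These hinges account for at most $\eta n|\cD|\le0.009|M|$ edges.

\medskip\noindent{\bf Case 3.} $p$ is a cross pair with $d_\cD(p)>\eta n$, and $p$ is not special.

Call such a pair {\em heavy}, and put $d=d_\cD(p)$. Then
$$|\Gamma_p|\le\min\{d^2/4,\,n^2/5\}\le nd/\sqrt{20}.$$
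On the other hand, $p$ lies in at least $(1/4-o(1))nd$ members of $K-K'$. By Lemma \ref{core}, each vertex is in $o(n)$ heavy pairs. All cross pairs in an odd 4-set share a vertex, so only $o(n^2)=o(nd)$ odd 4-sets contain both $p$ and another heavy pair. Since $4/\sqrt{20}<0.9$, heavy hinges account for at most $0.9|K-K'|\le0.909|M|$ edges.

\medskip
Adding these bounds proves the lemma.
\end{proof}

When $L\equiv2,3\pmod4$, Lemma \ref{links}(i) holds. For these residues we adopt the following convention. If there is a special pair, we call it $p^*$ and work in setting (B). Otherwise we use the basic setting. In either case Lemma \ref{count} gives $|B_2\cup B_3\cup B_4|\le0.95|M|$.

\begin{lemma}\label{finish}
Let $L\equiv j\pmod4$ with $j\in\{2,3\}$, and suppose that
\begin{equation}\label{goal}
|B_0|+|B_1|\le r_j(a,b)+o(|M|).
\end{equation}
Then there is no special pair, $M=\emptyset$, $B=B_0$, $|B|=r_j(a,b)$, and $\beta(a,b)+r_j(a,b)=f_L(n)$.
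\end{lemma}

\begin{proof}
If there is no special pair, then
$$f_L(n)\le|\cH|\le\beta(a,b)+r_j(a,b)-(0.05-o(1))|M|.$$
This forces $M=\emptyset$ and hence $\cD=\emptyset$, and the other conclusions follow.

Suppose now that $p^*=xy$ is special, with $x\in X$. Let $\Lambda$ be the graph of all pairs $uw$, cross or not, such that $xyuw\in\cH$ and both $xuw$ and $yuw$ are live. Then $d_\cH(p^*)\le|\Lambda|+|\cD|$, and $\Lambda$ has at least $(1/5-o(1))n^2$ cross edges.

\medskip\noindent{\bf Claim.} $|\Lambda|\le(a-1)(b-1)$.

\smallskip\noindent{\bf Proof of Claim.}
If $\Lambda$ had a path $uwu'u''$ with $u,u',u''\in X$ and $w\in Y$, then
$$u\,w\,x\,y\,u'u''\qquad\text{and}\qquad u''y\,u'x\,w$$
would be anchored paths of types $(X,X,2)$ and $(X,X,3)$. So no such path exists, and likewise with the colors interchanged. Consequently, if a vertex has a neighbor in its own part, then each of its neighbors in the other part is in at most two cross edges.

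Let $Z$ be the set of vertices outside $p^*$ that have a neighbor in their own part or are in at most two cross edges. Put $m_1=|Z\cap X|$, $m_2=|Z\cap Y|$ and $m=|Z|$. Every cross edge meeting $Z$ has an end that is in at most two cross edges, so there are at most $2m$ such edges. The total number of cross edges is thus at most $(n-m)^2/4+2m$, which implies $m\le n/5$. Hence
\begin{align*}
|\Lambda|&\le(a-1-m_1)(b-1-m_2)+2m+\binom{m_1}2+\binom{m_2}2\\
&\le(a-1)(b-1)-m\big(\min\{a,b\}-3-m/2\big)\le(a-1)(b-1).
\end{align*}
This proves the Claim.

\medskip
The pair $p^*$ lies in $\binom{a-1}2+\binom{b-1}2$ odd 4-sets, and
$$(a-1)(b-1)-\binom{a-1}2-\binom{b-1}2=\frac{n-2-(a-b)^2}2 .$$
Using (\ref{goal}), Lemma \ref{count} and $|\cD|=o(|M|)$, we obtain
$$|\cH|\le\beta(a,b)+r_j(a,b)+\frac{n-2-(a-b)^2}2 .$$
If $(a-b)^2\ge n$, the right side is less than $f_L(n)$. If $(a-b)^2<n$, then (\ref{beta}) and (\ref{rj}) show that it is at most $f_L(n)-n^2/12+O(n)$. Both cases contradict $|\cH|\ge f_L(n)$.
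\end{proof}

\section{Cycles of length $4k+1$}\label{s1}

Recall that $f_L(n)=b^4(n)+n^3/24+O(n^2)$. We first check the construction. A copy of $C_L$ in it must pass through $z$. The other $4k$ vertices form a tight path in $B^4(X,Y)$, so their colors have period four even when read cyclically. In this cyclic order, the four triples that complete $z$ to a window are consecutive. One of them therefore lies inside a part, and it is not in the link of $z$. So the construction is $C_L$-free.

\bigskip\noindent{\bf Proof of Theorem \ref{deg} for $L\equiv1\pmod4$.}
In either of the two settings used below, (E1) shows that every edge of $B$ inside a part has at least three dead triples.

\medskip\noindent{\bf Case 1.} Lemma \ref{links}(i) holds.

Use the basic setting. Each edge of $B_0\cup B_1$ satisfies (E2) for some color, and also (E3). Three disjoint such edges would give types $(c,c,3)$, $(c,c',1)$ and $(c',c,1)$ with $c\ne c'$, contrary to Lemma \ref{close}. So some eight vertices meet all edges of $B_0\cup B_1$. By Lemma \ref{special}, some two vertices meet all special pairs. Each of these vertices is in $o(n^3)$ even edges. Lemma \ref{count} now gives $|B|\le0.95|M|+o(n^3)$. Thus $|\cH|\le b^4(n)+o(n^3)<f_L(n)$, a contradiction.

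\medskip\noindent{\bf Case 2.} Lemma \ref{links}(ii) holds.

Use setting (A) with the vertex $z$. By (\ref{walks}), there is an anchored path of type $(Y,X,2)$ through $z$ avoiding any given edge of $\cH-z$. So no edge of $B$ satisfies (E3). This excludes the remaining edges of $B_0\cup B_1$, and all edges of $B_2$ whose hinge is a cross pair. By Lemma \ref{count},
\begin{equation}\label{minusz}
|\cH-z|\le\beta(a,b)-0.05|M|.
\end{equation}

It remains to examine the link of $z$. Let $K_X$ consist of all triples with two vertices in $X$ and one in $Y$, and let $N_X\subset K_X$ consist of those missing from the link. Let $K_X'$ be the core of $K_X-N_X$, and define $N_Y$ symmetrically.

\medskip\noindent{\bf Claim.} The link of $z$ contains at most $|N_X|/2$ live triples inside $X$.

\smallskip\noindent{\bf Proof of Claim.}
Let $x_3x_4x_5$ be such a triple, and suppose that $x_3x_4$ is covered by $K_X'$. Choose $y,x_2,x_1$ in turn so that $yx_3x_4$, $x_2yx_3$ and $x_1x_2y$ belong to $K_X'$. There are $\Omega(n^3)$ choices and $|\cD|=o(n^3)$. So we may assume that all the vertices are distinct and that $x_1x_2y$ is live. Then $x_1x_2y\,z\,x_3x_4x_5$ is an anchored path of type $(X,X,1)$, which is impossible.

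Hence none of the three pairs in our triple is covered by $K_X'$. By Lemma \ref{core}, at most $1.01|N_X|/b$ pairs inside $X$ are uncovered. They span at most $(a/3)\cdot1.01|N_X|/b\le|N_X|/2$ triangles. This proves the Claim.

\medskip
Applying the Claim to both parts gives
$$d_\cH(z)\le a\binom b2+b\binom a2-\frac{|N_X|+|N_Y|}2+|\cD|.$$
Add this to (\ref{minusz}) and recall that $|\cD|=o(|M|)$. We find that $|\cH|$ is at most the quantity (\ref{one}), and that equality requires $M=N_X=N_Y=\emptyset$. Since $|\cH|\ge f_L(n)$, equality holds and $|a-b|\le2$. So $\cH$ contains, and therefore equals, a member of $\cE_L(n)$. \qed

\section{Cycles of length $4k+2$}\label{s2}

Recall that the construction adds a star inside each part and a family of even edges through a cross pair $p$. Suppose that it contains $C_L$. Let $c_i$ be the number of vertices of $X$ in the $i$th window, so that $|c_{i+1}-c_i|\le1$. The windows with $i$ even cover each vertex twice, and so do those with $i$ odd. The sums of $c_i$ over these two classes are therefore equal and even. Each class has $2k+1$ members, so each contains an odd number of even windows.

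No two added edges share three vertices, so no two even windows are consecutive. Two windows inside $X$ would overlap in the center of the star and force consecutive even windows. Thus $c_i=4$ at most once, and likewise $c_i=0$ at most once. Windows with $c_i=2$ contain $p$, so there is at most one of them, or there are two at distance two.

Omit these windows, and the one between them if there are two. On the remaining arc or cycle, we may assume by symmetry that always $c_i\ge3$. The even windows are then those with $c_i=2$ and at most one with $c_i=4$. The parity condition leaves only one possibility: a single $2$ in one class and a single $4$ in the other. But then the two sums differ. So the construction is $C_L$-free.

\bigskip\noindent{\bf Proof of Theorem \ref{deg} for $L\equiv2\pmod4$.}
We verify (\ref{goal}).

\medskip\noindent{\bf Claim 1.} No two edges of $B_0$ share three vertices, and $|B_1|\le|\cD|$.

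\smallskip\noindent{\bf Proof.}
Two even edges sharing a triple $T$ can be ordered as a tight path with $T$ in the middle. Up to interchanging colors, we can make its color sequence $XXXXX$ or $XYXYX$. By (\ref{table}) and Lemma \ref{close}, one of its end triples is dead. So one of the two edges has a dead triple other than $T$. Both assertions follow.

\medskip\noindent{\bf Claim 2.} At most $\tau(a-1)$ edges of $B_0$ lie inside $X$. If equality holds, they have a common vertex whose link in this family is a largest packing.

\smallskip\noindent{\bf Proof.}
By (E1), these edges pairwise intersect. If they have a common vertex, apply Claim 1. Otherwise every vertex is missed by some edge. Each pair has degree at most $a/2$ by Claim 1, so each vertex has degree at most $2a$. There are then at most $8a<\tau(a-1)$ edges.

\medskip
Let $\cS$ be the set of edges of $B_0$ meeting both parts. Put $t=|\cS|$, and let $\Delta$ be the largest degree of a pair in $\cS$. By Claim 1, a cross pair has degree at most $\min\{a,b\}-1$, and any other pair has degree at most $\max\{a,b\}/2$. In particular, $\Delta\le\min\{a,b\}-1$.

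\medskip\noindent{\bf Claim 3.} If $t\ge n/3$, then $t-\Delta\le44|M|/\sqrt t$.

\smallskip\noindent{\bf Proof.}
By (E2), any two edges of $\cS$ intersect. Let $Q$ count the pairs of them that share exactly one vertex. If $\Delta<t/10$, each edge shares two vertices with fewer than $0.6t$ others, so $Q\ge t^2/11$. Otherwise take a pair of degree $\Delta$. The edges through it are disjoint outside it. So each of the other $t-\Delta$ edges shares exactly one vertex with at least $\Delta-4$ of them. In both cases
$$Q\ge t(t-\Delta)/11 .$$

Now consider $e=vuw_1w_2$ and $e'=vu'w_1'w_2'$ in $\cS$ with $e\cap e'=\{v\}$, where $u,u'$ have the color of $v$. The sequence
$$u\,w_1w_2\,v\,w_1'w_2'\,u'$$
has live end triples and type $(c,c,2)$, where $c$ is the other color. So one of its odd windows $vw_1w_2w_1'$ and $vw_2w_1'w_2'$ is not an edge. These windows do not contain $p^*$, because neither $e$ nor $e'$ does. Hence one of them is in $M$.

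This holds for every labeling of $w_1,w_2$ and of $w_1',w_2'$. So, after exchanging $e$ and $e'$ if necessary, both $w_1'$ and $w_2'$ extend $T=vw_1w_2$ to members of $M$. Charge $\{e,e'\}$ to $T$. The triple $T$ determines $v$ and, by Claim 1, also $e$. The pair $w_1'w_2'$ then determines $e'$. Thus $T$ is charged at most $\min\{t,d_M(T)^2\}\le\sqrt t\,d_M(T)$ times. Summing over $T$ gives $Q\le4\sqrt t\,|M|$, and Claim 3 follows.

\medskip
Claim 3 implies that $t\le\min\{a,b\}-1+o(|M|)$. Together with Claims 1 and 2, this proves (\ref{goal}). By Lemma \ref{finish}, we have $M=\emptyset$, $B=B_0$ and $|B|=r_2(a,b)$. Equality therefore holds in Claim 2 for both parts, and $t=\Delta=\min\{a,b\}-1$. So all edges of $\cS$ contain one cross pair, and $\cH\in\cE_L(n)$. \qed

\section{Cycles of length $4k+3$}\label{s3}

Recall that the construction adds a thin 4-graph inside each part. Suppose that it contains $C_L$. No window has exactly two vertices in $X$, so we may assume that every window has at least three. By (F3), the cycle meets $Y$. Its vertices in $Y$ separate it into runs of at least three vertices of $X$, and a run of $3+s$ vertices contains $s$ even windows. The number of even windows is thus congruent to $L$ modulo four, so it is at least three. Different runs are disjoint, and we find (F1), (F2) or (F3). So the construction is $C_L$-free.

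\begin{lemma}\label{thin}
For large $a$, the maximum size of a thin 4-graph on $a$ vertices is $g(a)$.
\end{lemma}

\begin{proof}
Put $m=a-2$. We first find a largest packing $\cT$ on $m$ points containing $\lfloor m/3\rfloor$ disjoint triples. The formula for $\tau(m)$ and the parity of degrees show that the pairs not covered by a largest packing form a graph of maximum degree at most three. By the Corr\'adi--Hajnal theorem, the graph of covered pairs has $\lfloor m/3\rfloor$ disjoint triangles. Remove their edges. What remains has even degrees, size divisible by three, and minimum degree at least $m-6$. For large $m$, every such graph decomposes into triangles \cite{BKLO}. This gives $\cT$.

Let $\Gamma$ be the graph formed by the $\lfloor m/3\rfloor$ triangles, together with the pair of leftover points if $m\equiv2\pmod3$. Take two new vertices $v,v'$ and the edges
$$T\cup\{v\},\quad T\cup\{v'\}\quad(T\in\cT),\qquad\qquad q\cup\{v,v'\}\quad(q\in\Gamma).$$
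There are $g(a)$ of them. Each meets $\{v,v'\}$, and the union of two edges sharing three vertices contains $\{v,v'\}$. This excludes (F1) and (F2). It also shows that in a tight path with three edges, the middle edge contains both $v$ and $v'$. Let $u_1,\dots,u_4$ be the other vertices of the path, in order. The first edge either has $u_1u_2u_3\in\cT$, or makes $u_1u_2u_3$ a path in $\Gamma$, and then again $u_1u_2u_3\in\cT$. Similarly $u_2u_3u_4\in\cT$, which is impossible. So this 4-graph is thin.

Conversely, let $\cF$ be thin. By (F3), the link of a pair has no path with three edges, so each pair has degree at most $a$. Call a vertex {\em large} if its degree exceeds $10a$. A large vertex lies in an edge avoiding any ten other vertices. By (F1), there are at most two large vertices, and at most $80a$ edges contain no large vertex. We may therefore assume that there is at least one.

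\medskip\noindent{\bf Case 1.} There are two large vertices $v,v'$.

By (F1), every edge meets $\{v,v'\}$. By (F2), the edges containing $v$ but not $v'$ give a packing on $m$ points, and the same holds with $v,v'$ exchanged. The link of $vv'$ is a disjoint union of stars and triangles. It has at most $m$ edges, and at most $m-1$ if $3\nmid m$. Thus $|\cF|\le g(a)$.

\medskip\noindent{\bf Case 2.} There is exactly one large vertex $v$.

If some edge $e$ avoids $v$, then by (F2) the edges through $v$ that avoid $e$ give a packing. In that case $|\cF|\le a^2/6+O(a)<g(a)$. So assume that every edge contains $v$.

The link of $v$ is a 3-graph on $m+1$ points with no three edges $u_1u_2u_3$, $u_2u_3u_4$, $u_3u_4u_5$ on five distinct points. Such a 3-graph has at most $\frac23\binom{m+1}2$ edges by a result of Frankl and F\"uredi \cite{FF}. We need a small refinement. Give each triple the weight $\sum1/d(q)$, summed over its three pairs $q$, with degrees taken in the link. If two pairs of a triple have degree at least two, then both have degree exactly two and the same second extension. So the weight is at least $2$, unless the triple lies in a complete 3-graph on four points. In that event all six pairs of the complete 3-graph have degree two, and the weight is $3/2$.

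Let $\rho$ be the number of pairs lying in no such complete 3-graph. Summing weights gives
$$|\cF|\le\frac23\left(\binom{m+1}2-\rho\right)+\frac\rho2=\frac{m(m+1)}3-\frac\rho6 .$$
If $3\mid m$, then $g(a)\ge m(m+1)/3$. If $3\nmid m$, then every point is in a pair counted by $\rho$. So $\rho\ge(m+1)/2$, whereas $g(a)\ge m(m+1)/3-O(1)$. In both cases $|\cF|\le g(a)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{deg} for $L\equiv3\pmod4$.}
By (E2), every edge of $B_0\cup B_1$ lies inside a part. Discard each edge of $B_1$ whose dead triple lies in at most two edges of $B_1$. This discards at most $2|\cD|=o(|M|)$ edges. Let $\cF$ consist of the remaining edges of $B_0\cup B_1$ inside $X$.

\medskip\noindent{\bf Claim.} $\cF$ is thin.

\smallskip\noindent{\bf Proof of Claim.}
Each edge gives type $(X,X,1)$ by (E1), which excludes (F1).

Let $T\cup\{u\}$ and $T\cup\{u'\}$ be two edges. At least two pairs of $T$ form live triples with $u$, and at least two do so with $u'$. We can choose different pairs for $u$ and $u'$, obtaining an anchored path of type $(X,X,2)$. This excludes (F2).

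Finally, consider a tight path $x_1\dots x_6$ whose edges belong to $B_0\cup B_1$. If both $x_1x_2x_3$ and $x_1x_2x_4$ are live, then exchanging $x_3$ and $x_4$ if necessary makes it anchored. It has type $(X,X,3)$, so this cannot happen. For a copy of (F3) in $\cF$, we may therefore assume that $x_1x_2x_3$ is dead. This triple lies in at least three edges of $B_1$, so $x_0x_1x_2x_3\in B_1$ for some $x_0\notin\{x_4,x_5\}$. Both $x_0x_1x_2$ and $x_0x_1x_3$ are live. The path $x_0x_1\dots x_5$ is then of the kind just ruled out. This proves the Claim.

\medskip
The same holds inside $Y$, so Lemma \ref{thin} gives (\ref{goal}). By Lemma \ref{finish}, we have $M=\emptyset$, $B=B_0$, $|B|=g(a)+g(b)$ and $|\cH|=f_L(n)$. Thus $B$ consists of a largest thin 4-graph inside each part, and $\cH\in\cE_L(n)$. This was the last residue, so Theorem \ref{deg} is proved. \qed

\end{document}
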